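\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{{\mathbb R^N}}
\newcommand{\LR}{\mathcal L}
\newcommand{\CI}{\mathcal C^\infty}
\newcommand{\ER}{\mathcal E}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{\bf The sharp decay condition for multi-bump positive solutions of the logarithmic scalar field equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

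\begin{abstract}
We study positive solutions of
\[
-\Delta u+V(x)u=u\log u^2,\qquad u\in H^1(\RN),\quad N\ge2,
\]
where $V$ has no symmetry and approaches a constant $V_\infty$ from above at infinity. For small bounded $V-V_\infty$, we prove that positive solutions with arbitrarily many bumps exist if and only if
\[
\int_\RN (V-V_\infty)\,e^{|x|^2/3-A|x|}\,dx=+\infty\quad\text{for every }A>0 .
\]
This is the optimal form of a theorem of Liu, Wei and Zou. We also examine the smallness assumption. Infinitely many positive solutions exist without it if $V-V_\infty$ is $O(1/|x|)$ and decays more slowly than every Gaussian. It cannot be dropped at any fixed Gaussian rate: we give explicit potentials, with Gaussian tails of arbitrarily small exponent, for which the positive solution is unique.
\end{abstract}

\section{Introduction}

The logarithmic Schr\"odinger equation was proposed by Bia\l ynicki-Birula and Mycielski \cite{BM} as a nonlinear wave mechanics in which independent subsystems remain independent. Its standing waves solve
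\begin{equation}\tag{$P$}\label{P}
-\Delta u+V(x)u=u\log u^2,\qquad u\in H^1(\RN).
\end{equation}
Throughout, $N\ge2$. A \emph{positive solution} is a distributional solution $u\in H^1(\RN)$ with $u>0$ a.e.\ and $Vu^2\in L^1(\RN)$. The energy
\[
\LR(u)=\frac12\int_\RN\big[|\nabla u|^2+(V+1)u^2-u^2\log u^2\big]dx
\]
is only lower semicontinuous on $H^1(\RN)$. When $V$ equals a constant $V_\infty$, the positive solutions are the translates of the Gausson $U(x)=e^{(V_\infty+N-|x|^2)/2}$ \cite{DMS,Troy}. We denote their energy by $\CI$. For general $V$ we write $\vt:=V-V_\infty$.

\medbreak
For power nonlinearities, Wei and Yan \cite{WY} found infinitely many positive solutions when $V$ is radial and $\vt$ has a positive algebraic tail. Cerami, Passaseo and Solimini \cite{CPS} replaced symmetry by the smallness of $\vt$; see also \cite{AW}, and \cite{ZZ} for sublinear equations. Results without symmetry or smallness were obtained under further conditions on the tail in \cite{DS,DWY,MP}, and recently in all dimensions by X.~Zhang \cite{Zh}. For \eqref{P}, multi-bump solutions were constructed for periodic potentials in \cite{TZ} and for radial ones in \cite{WZZ}.

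The closest work to ours is that of Liu, Wei and Zou \cite[Theorem 1.1]{LWZ}. They obtain a $k$-bump positive solution of \eqref{P} for every $k$, assuming that $\inf V>2$, that $\vt\to0$ at infinity, that
\begin{equation}\tag{A}\label{A}
\vt(x)e^{\bar\zeta|x|^2}\to+\infty\quad\text{as }|x|\to\infty,
\end{equation}
and that $|\vt|_{N/2,\loc}$ is below a constant depending on $N,\bar\zeta,\inf V,V_\infty$. Here $|\cdot|_{p,\loc}=\sup_y|\cdot|_{L^p(B(y,1))}$. Their proof is carried out for $\bar\zeta=\zeta/8$, where $\zeta<1/2$ is the decay rate of a barrier, so that $\bar\zeta<1/16$. They suggest that the power $|x|^2$ cannot be raised.

\medbreak
Our first result replaces \eqref{A} by a weaker condition, which will turn out to be necessary.

\begin{theorem}\label{T1}
Let $M\ge0$ and $\ve\in(0,1]$. There is $\mathcal K=\mathcal K(N,M,\ve)>0$ with the following property. Assume that
\begin{equation}\tag{V$_1$}\label{V1}
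\vt\in L^1_\loc(\RN),\quad \vt\ge-M,\quad \vt\ge0\text{ outside a ball},\quad\lim_{|x|\to\infty}\vt(x)=0,
\end{equation}
\begin{equation}\tag{V$_2$}\label{V2}
\int_\RN\vt(x)\,e^{|x|^2/3-A|x|}\,dx=+\infty\quad\text{for every }A>0,
\end{equation}
and $|\vt|_{1,\loc}<\mathcal K$. Then for every $k\ge1$ there are a positive solution $u_k$ of \eqref{P} with $\LR(u_k)>k\CI$, and points $z_1,\dots,z_k$ at mutual distances at least $1/\ve$, such that
\[
\sup_{y\in\RN}\Big\|u_k-\sum_{i=1}^kU(\cdot-z_i)\Big\|_{H^1(B(y,1))}\le\ve\,U(0).
\]
\end{theorem}

\begin{remark}
Condition \eqref{V2} follows from \eqref{A} for every $\bar\zeta<1/3$. It also holds for the tail $e^{-|x|^2/3+|x|\log|x|}$, and it allows $\vt$ to vanish outside a sparse sequence of balls. The constant $\mathcal K$ does not depend on the decay rate, and the restriction $\inf V>2$ is absent.
\end{remark}

The converse concerns all positive solutions. It needs neither smallness nor a sign condition.

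\begin{theorem}\label{T2}
Assume that $\vt\in L^\infty(\RN)$ and $\int_\RN|\vt|e^{|x|^2/3-A|x|}dx<\infty$ for some $A>0$. Then the energies $\LR(u)=\frac12\int u^2$ of the positive solutions of \eqref{P} are uniformly bounded.
\end{theorem}

\begin{corollary}
Let $\vt\in L^\infty(\RN)$ satisfy \eqref{V1} and $|\vt|_{1,\loc}<\mathcal K(N,M,1)$. Then \eqref{P} has positive solutions of arbitrarily large energy if and only if \eqref{V2} holds.
\end{corollary}

Theorem \ref{T2} applies to all multiples of $(1+|x|)e^{-|x|^2/3}$. Hence, for small potentials, \eqref{A} guarantees solutions with any number of bumps exactly when $\bar\zeta<1/3$. This confirms the suggestion in \cite{LWZ}. It also shows that the theorem there, whose statement only asks for $\bar\zeta<\bar\eta<\sqrt{V_\infty}$, must be read with a restriction on $\bar\zeta$.

\medbreak
We turn to the smallness assumption. It is not needed for the following tails, which include $|x|^{-m}$ with $m\ge1$ and $e^{-|x|^b}$ with $0<b<2$.

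\begin{theorem}\label{T3}
Assume that $\vt\in L^\infty(\RN)$, that $\vt(x)=O(1/|x|)$ at infinity, and that \eqref{A} holds for every $\bar\zeta>0$. Then \eqref{P} has infinitely many positive solutions with distinct energies.
\end{theorem}

The words ``for every $\bar\zeta>0$'' cannot be replaced by any fixed $\bar\zeta$, however small.

\begin{theorem}\label{T4}
Let $\zeta\in(0,1/3)$ be transcendental. There is $a>0$ such that, for all large $L$, problem \eqref{P} with
\[
V(x)=V_\infty+\min\big\{a(|x|^2-L^2),\ e^{-\zeta|x|^2}\big\}
\]
has exactly one positive solution, for every $V_\infty\in\R$.
\end{theorem}

\begin{remark}
Thus the smallness assumption can be deleted neither from Theorem \ref{T1} nor from \cite[Theorem 1.1]{LWZ}. We do not know whether $O(1/|x|)$ can be replaced by $o(1)$ in Theorem \ref{T3}, or whether the energies in that theorem are unbounded.
\end{remark}

\subsection{Sketch of the proofs}

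A bump at distance $\rho$ from the others interacts with them with strength $e^{-\rho^2/4+O(\rho)}$. At distance $\rho$ from the origin, the tail $e^{-\zeta|x|^2}$ raises its energy by about $e^{-\zeta\rho^2/(1+\zeta)}$. The two rates agree at $\zeta=1/3$.

Theorem \ref{T1} follows the max-min scheme and the induction on $k$ of \cite{CPS,LWZ}. We replace the Nehari and barycenter constraints by a quadratic penalty, which makes the inner problem uniformly convex. Convexity gives the exact gain from the potential, and a barrier gives the exact interaction rate. Local estimates uniform in $k$ play a similar role in \cite{AW,ZZ}.

Theorems \ref{T2} and \ref{T4} use the field $Z=x+\nabla\log u$. It is close to the center of a bump near that bump, and it satisfies $\operatorname{div}(u^2\nabla Z)=u^2\nabla V$. For constant $V$ this identity underlies rigidity proofs by the Bakry--\'Emery method \cite{BE,DZ}. We test it with truncations of $Z$ and combine it with estimates of Cheng--Yau and Hamilton type \cite{CY,Ha}. See \cite{WW} for earlier gradient bounds for logarithmic equations.

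The strategy for Theorem \ref{T3} is the one used by X.~Zhang \cite{Zh} for powers. Circular configurations are linked with configurations built on a binary tree, an idea credited there to Karasev and Volovikov. The levels are then distinguished modulo $\CI$, as in \cite{DS}. What we add are the estimates for the nonsmooth functional and for the faster tails.

\subsection{Further notations}
We write $|\cdot|_p$ and $\|\cdot\|$ for the norms of $L^p(\RN)$ and $H^1(\RN)$, and $\|\cdot\|_\Omega$ for that of $H^1(\Omega)$. Also $U_z=U(\cdot-z)$, $u^\pm=\max\{\pm u,0\}$, $u\vee v=\max\{u,v\}$ and $u\wedge v=\min\{u,v\}$. Integrals without a domain are over $\RN$. Cut-off functions are smooth with values in $[0,1]$. The positive constants $c,C$ may change from line to line.

\subsection{Structure of the paper}
Section \ref{S2} contains coercivity and decay estimates. The max-min argument is in Section \ref{S3}, and Theorem \ref{T1} is proved in Section \ref{S4}. Sections \ref{S5}, \ref{S6} and \ref{S7} prove Theorems \ref{T2}, \ref{T3} and \ref{T4}.

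\section{Preliminary results}\label{S2}

Multiplying $u$ by $e^{-(V_\infty+N)/2}$, we may and do assume $V_\infty=-N$. Then $U=e^{-|x|^2/2}$, and \eqref{P} becomes
\begin{equation}\label{eq}
-\Delta u+\vt u=f(u),\qquad f(s)=s(N+\log s^2).
\end{equation}
With $F(s)=\int_0^sf$ we have $\LR(u)=\frac12\int(|\nabla u|^2+\vt u^2)-\int F(u)$. A superscript $\infty$ on a functional means that $\vt=0$. For $t>0$,
\[
\LR^\infty(tU)=\CI\gamma(t),\qquad \gamma(t)=t^2(1-\log t^2),
\]
and $\gamma(t)<\gamma(1)=1$ for $t\ne1$.

Suppose that $\vt$ is bounded and that $u\ge0$, $u\not\equiv0$, is an $H^1$ solution. By elliptic regularity $u\in W^{2,p}_\loc$ for all $p<\infty$ and $u\to0$ at infinity. By \cite{Va}, $u>0$ everywhere. Testing with cut-offs of $u$ gives $u^2\log u^2\in L^1$ and
\begin{equation}\label{neh}
\int|\nabla u|^2+(\vt-N-\log u^2)u^2=0,\qquad \LR(u)=\tfrac12|u|_2^2 .
\end{equation}

In Sections \ref{S2}--\ref{S4}, $\vt\ge-M$, and constants depend only on $N$ and $M$ unless indicated otherwise. Let $h_0,\dots,h_N$ be the $L^2$-normalizations of $U,x_1U,\dots,x_NU$.

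\begin{lemma}\label{L21}
There are $K\ge M+2N$ and a compactly supported radial cut-off $\chi\not\equiv0$ such that, with
\[
q(x)=\max\{N+3-|x|^2,-K\},\quad \psi=2\chi\,(h_0,\dots,h_N),\quad P_zv=\int v\,\psi(\cdot-z)\in\R^{N+1},
\]
we have $\int(|\nabla v|^2-qv^2)+|P_0v|^2\ge\frac34|v|_2^2$ for all $v\in H^1(\RN)$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $v_n$ with $|v_n|_2=1$, for $K_n\to\infty$ and $\chi_n=1$ on $B(0,n)$. Since $\int|\nabla v_n|^2+\min\{|x|^2,K_n\}v_n^2$ is bounded, a subsequence converges in $L^2$. Its limit $v$ satisfies $|v|_2=1$ and
\[
\int\big(|\nabla v|^2+(|x|^2-N-3)v^2\big)+4\sum_{j=0}^N\Big(\int vh_j\Big)^2\le\frac34 .
\]
But $-\Delta+|x|^2-N-3$ has eigenvalues $-3,-1,1,\dots$, and the $h_j$ span the first two eigenspaces. So the left side is at least $1$.
\end{proof}

Define $\delta>0$ by $f'(\delta)=N+2+\log\delta^2=-K$, so that $f'\le-K$ on $(0,\delta]$. Fix $r\ge1$ such that $\chi=0$ and $\sqrt e\,U\le\delta$ outside $B(0,r)$; then $q=-K$ there. By parity,
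\begin{equation}\label{basis}
\mathfrak m:=P_0U,\quad P_0\partial_1U,\ \dots,\ P_0\partial_NU\quad\text{form a basis of }\R^{N+1}.
\end{equation}
Fix a radial cut-off $\eta$, equal to $1$ on $B(0,1/4)$ and supported in $B(0,1/2)$, with $\sqrt{1-\eta^2}$ smooth. For $D\ge4r+16$ put $\phi_D=\eta(\cdot/D)U$ and $E_D=-\Delta\phi_D-f(\phi_D)$. For $t\in[\frac12,2]$,
\begin{equation}\label{err}
|E_D|_\infty+|E_D|_2+\|\phi_D-U\|+|\LR^\infty(t\phi_D)-\CI\gamma(t)|\le Ce^{-D^2/40}.
\end{equation}
Call $\bz=(z_1,\dots,z_k)$ \emph{$D$-separated} if $|z_i-z_j|\ge D$ for $i\neq j$. For such $\bz$ set
\[
\Sigma_\bz=\sum_i\phi_D(\cdot-z_i),\qquad \bar u_\bz=\max\{\delta,\sqrt e\max_iU_{z_i}\},\qquad q_\bz=f'(\bar u_\bz)=\max_iq(\cdot-z_i),
\]
\[
Q_\bz(v)=\int\big(|\nabla v|^2+(\vt-q_\bz)v^2\big)+\sum_i|P_{z_i}v|^2 .
\]
Note that $\bar u_\bz-\Sigma_\bz\ge(1-e^{-1/2})\bar u_\bz\ge\delta/3$.

\begin{lemma}\label{L22}
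There are $c_0,\ve_0>0$ such that, if $D\ge1/\ve_0$, $\bz$ is $D$-separated and $|\vt^-\mathbf 1_{B(z_i,D/2)}|_{1,\loc}\le\ve_0$ for all $i$, then
\[
Q_\bz(v)\ge c_0\Big(\|v\|^2+\int|\vt|v^2\Big)\quad\text{for all }v\in H^1(\RN).
\]
\end{lemma}

\begin{proof}
Let $\eta_i=\eta((\cdot-z_i)/D)$, $\eta_0=(1-\sum_{i\ge1}\eta_i^2)^{1/2}$ and $v_i=\eta_iv$. Since $\sum_{i\ge0}\eta_i^2=1$,
\[
Q_\bz(v)\ge\sum_{i\ge0}Q_\bz(v_i)-CD^{-2}|v|_2^2,\qquad\sum_{i\ge0}\|v_i\|^2\ge\|v\|^2 .
\]
As $\vt^-\le M$, it suffices to show $Q_\bz(v_i)\ge c\|v_i\|^2+\int\vt^+v_i^2$. For $i=0$ this holds because $q_\bz=-K$ on the support of $v_0$. For $i\ge1$, Lemma \ref{L21} and $q\le N+3$ give $Q_\bz(v_i)\ge c\|v_i\|^2+\int\vt v_i^2$. Moreover $|\vt^-\mathbf 1_{B(z_i,D/2)}|_{N,\loc}\le C\ve_0^{1/N}$. The H\"older and Sobolev inequalities on unit balls then give $\int\vt^-v_i^2\le C\ve_0^{1/N}\|v_i\|^2$, which is absorbed.
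\end{proof}

The next lemma gives Gaussian decay with the sharp coefficient $1/2$.

\begin{lemma}\label{L23}
Let $d\ge1$ and let $v\in H^1(B(x_0,d))$ satisfy $0\le v\le\delta$ and $-\Delta v\le Mv+f(v)$. Then $v\le\exp\big(-\frac12[(d-4N-2)^+]^2\big)$ a.e.\ in $B(x_0,1)$.
\end{lemma}

\begin{proof}
We may assume $x_0=0$ and $d>4N+2$. Put $\langle x\rangle=(16N^2+|x|^2)^{1/2}$. On $\Omega=\{\langle x\rangle<d\}$ let $s=(1-1/d)(d-\langle x\rangle)$ and $\bar v=\delta e^{-s^2/2}$. Then
\[
\Delta\bar v/\bar v\le(1-1/d)s^2+Ns/\langle x\rangle\le s^2+N .
\]
Indeed, $Ns/\langle x\rangle\le N$ if $\langle x\rangle\ge d/2$. Otherwise $s\ge d/4$ and $Ns/\langle x\rangle\le s/4\le s^2/d$. Since $-\log\delta^2\ge M+2N$, we get $-\Delta\bar v\ge M\bar v+f(\bar v)$. Also $\bar v=\delta$ on $\partial\Omega$, and $Mt+f(t)$ decreases on $[0,\delta]$. Testing with $(v-\bar v)^+$ gives $v\le\bar v$. Finally $s\ge d-4N-2$ on $B(0,1)$.
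\end{proof}

\section{The max-min argument}\label{S3}

In this section and the next we assume \eqref{V1} and \eqref{V2}. Let $\tau\in(0,1/4]$. We suppose that
\[
\ve_*:=\tau+D^{-1}+|\vt|_{1,\loc}^{1/N}
\]
is below a constant depending only on $N$ and $M$. In particular Lemma \ref{L22} applies.

\subsection{The penalized functional}

Let $\ER_k$ be the set of $\bp=((z_i,t_i))_{i=1}^k$ such that $\bz$ is $D$-separated and $|t_i-1|\le\tau$. For $s\ge0$ put $f_\bz(x,s)=\int_0^s\min\{f'(\sigma),q_\bz(x)\}d\sigma$ and $F_\bz(x,s)=\int_0^sf_\bz(x,\sigma)d\sigma$. These agree with $f$ and $F$ for $s\le\bar u_\bz(x)$. For nonnegative $u\in H^1(\RN)$ define
\[
\LR_\bp(u)=\frac12\int(|\nabla u|^2+\vt u^2)-\int F_\bz(x,u)+\Pi_\bp(u),\qquad \Pi_\bp(u)=\frac12\sum_i|P_{z_i}u-t_i\mathfrak m|^2 .
\]
The value $+\infty$ is allowed. This functional is the sum of $\frac12Q_\bz$, a continuous affine functional, and the integral of the nonnegative convex function $\frac12q_\bz u^2-F_\bz(x,u)$. So it is coercive, lower semicontinuous and uniformly convex. It has a unique minimizer $u_\bp\ge0$. Writing $\alpha(\bp)=\LR_\bp(u_\bp)$, we have
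\begin{equation}\label{conv}
\LR_\bp(v)\ge\alpha(\bp)+\tfrac{c_0}4|v-u_\bp|_2^2\qquad(v\ge0).
\end{equation}
For $k=0$ we set $\bar u=\delta$, so that $u_\emptyset=0$ and $\alpha(\emptyset)=0$.

\subsection{Estimates for the minimizers}

Let $u=u_\bp$ and $g=\sum_i(P_{z_i}u-t_i\mathfrak m)\cdot\psi(\cdot-z_i)$. By minimality,
\begin{equation}\label{vi}
\int\nabla u\cdot\nabla\varphi+(\vt u-f_\bz(x,u)+g)\varphi\ge0
\end{equation}
for every compactly supported $\varphi\in H^1$ with $\vt\varphi^2\in L^1$ and $u+\sigma\varphi\ge0$ for small $\sigma>0$. For a test function $\xi\ge0$, take first $\varphi=\xi$, and then $\varphi=-\xi\min\{nu,1\}$ with $n\to\infty$. This shows that the distribution $-\Delta u+\vt u-f_\bz(x,u)$ lies between $-g$ and $-g\mathbf 1_{\{u>0\}}$. Hence
\begin{equation}\label{el}
|-\Delta u+\vt u-f_\bz(x,u)|\le|g| .
\end{equation}

\begin{lemma}\label{L31}
For all $k$ and $\bp\in\ER_k$ we have $\sup_y\|u_\bp-\Sigma_\bz\|_{B(y,1)}\le C\ve_*$. Moreover, a.e.,
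\begin{equation}\label{dec}
u_\bp\le\bar u_\bz-\delta/4,\qquad u_\bp(x)\le C\exp\big(-\tfrac12[(\dist(x,\bz)-C)^+]^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $v=u-\Sigma_\bz$. For $\ell\ge2r$ let $\omega$ be a cut-off equal to $1$ on $B(y,\ell)$ and supported in $B(y,2\ell)$, with $|\nabla\omega|\le2/\ell$. Use $\varphi=-\omega^2v$ in \eqref{vi} and subtract the equation of $\Sigma_\bz$. We have
\[
(f_\bz(x,u)-f_\bz(x,\Sigma_\bz))v\le q_\bz v^2,\qquad P_{z_i}u-t_i\mathfrak m=P_{z_i}v+(1-t_i)\mathfrak m .
\]
Also $\nabla v\cdot\nabla(\omega^2v)=|\nabla(\omega v)|^2-|\nabla\omega|^2v^2$. With $\psi_i=\psi(\cdot-z_i)$,
\[
P_{z_i}v\cdot P_{z_i}(\omega^2v)-|P_{z_i}(\omega v)|^2=\frac12\iint(\omega(x)-\omega(x'))^2\,(v\psi_i)(x)\cdot(v\psi_i)(x')\,dx\,dx' .
\]
The terms containing $E_D$, $\vt\Sigma_\bz$ and $1-t_i$ are estimated by the Cauchy--Schwarz inequality and Lemma \ref{L22}. Altogether
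\[
Q_\bz(\omega v)\le C\ell^{-2}\int_{B(y,3\ell)}v^2+C_\ell\,\ve_*\,Q_\bz(\omega v)^{1/2}.
\]
So the finite number $S=\sup_y\|v\|^2_{B(y,\ell)}$ satisfies $S\le C\ell^{-2}S+C_\ell\ve_*^2$. Fixing $\ell$ large gives the first claim, and also $|g|\le C\ve_*$.

By \eqref{el} and Kato's inequality, $-\Delta v^+\le(M+N+3)v^++\vt^-+C\ve_*$. Since $|\vt^-|_{N,\loc}\le C\ve_*$, the local maximum principle \cite[Theorem 8.17]{GT} gives $v\le C\ve_*$. This proves the first inequality in \eqref{dec}. Outside the balls $B(z_i,r)$ we then have $u\le\delta$ and $g=0$, so Lemma \ref{L23} gives the second.
\end{proof}

In particular $\alpha(\bp)=\LR(u_\bp)+\Pi_\bp(u_\bp)$.

\subsection{The maximization problem}

We estimate from both sides the effect of adding one bump.

\begin{proposition}\label{P31}
Let $\bp=(\bp',(z,t))\in\ER_k$ and $d=\dist(z,\bz')\in[D,+\infty]$. Then
\[
\alpha(\bp)\le\alpha(\bp')+\CI\gamma(t)+\int|\vt|U_z^2-c_1e^{-(d-r-2)^2},\qquad c_1=c_1(N,M)>0 .
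\]
\end{proposition}

\begin{proof}
For $k=1$, test with $tU_z$. For $k\ge2$ let $u'=u_{\bp'}$ and $\phi=t\xi U_z$. Here $\xi$ is a cut-off equal to $1$ on $B(z,d-r-1)$ and supported in $B(z,d-r)$, with $|\nabla\xi|\le2$. Then
\begin{equation}\label{cost}
\LR(\phi)\le\CI\gamma(t)+\int|\vt|U_z^2+Cd^{N+2}e^{-(d-r-1)^2}.
\end{equation}
By \eqref{dec}, $u'\le\phi$ on $B(z,r)$. On the other balls $B(z_j,r)$ we have $\phi=0$. Hence $\Pi_\bp(u'\vee\phi)=\Pi_{\bp'}(u')$, $u'\vee\phi\le\bar u_\bz$ and $u'\wedge\phi\le\delta$. Since $-F(s)\ge Ks^2/2$ on $[0,\delta]$,
\[
\alpha(\bp)\le\LR_\bp(u'\vee\phi)=\alpha(\bp')+\LR(\phi)-\LR(u'\wedge\phi)\le\alpha(\bp')+\LR(\phi)-\tfrac12|u'\wedge\phi|_2^2 .
\]
Let $|z_j-z|=d$, and let $B$ be the unit ball centered on the segment $[z_j,z]$ at distance $r+3$ from $z_j$. On $B$ we have $\phi\ge\frac12e^{-(d-r-2)^2/2}$. By Lemma \ref{L31}, $u'\ge\frac12e^{-(r+4)^2/2}$ on at least half of $B$. So $|u'\wedge\phi|_2^2\ge ce^{-(d-r-2)^2}$. As $D$ is large, this absorbs the last term in \eqref{cost}.
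\end{proof}

\begin{proposition}\label{P32}
For every $k\ge0$ and $\bp\in\ER_k$ there is $z$ such that $(\bp,(z,1))\in\ER_{k+1}$ and $\alpha(\bp,(z,1))>\alpha(\bp)+\CI$.
\end{proposition}

\begin{proof}
Let $z=\rho\be$ with $|\be|=1$ and $\rho$ large, and let $u=u_{(\bp,(z,1))}$. In the slab $\Theta=\{|x\cdot\be-\rho/2|\le1\}$ we have $|x|\ge\rho/2-1$ and $|x-z|\ge|x|-2$. So \eqref{dec} gives
\[
\int_\Theta u^2\le e^{-\rho^2/4+C_\bp\rho},
\]
with $C_\bp$ independent of $z$. Take fixed cut-offs $\xi_1,\xi_2$ of the variable $x\cdot\be-\rho/2$ with $\xi_1^2+\xi_2^2=1$, such that $\xi_1=1$ on the side of $\Theta$ containing $0$ and $\xi_2=1$ on the other side. For $u_j=\xi_ju$,
\[
\LR(u_1)+\LR(u_2)=\LR(u)+\frac12\int u^2\sum_j\big(|\nabla\xi_j|^2-\xi_j^2\log\xi_j^2\big)\le\LR(u)+C\int_\Theta u^2 .
\]
The truncations are inactive by \eqref{dec}, and the penalty splits. Therefore
\[
\alpha(\bp,(z,1))\ge\LR_\bp(u_1)+\LR^\infty_{(z,1)}(u_2)+\frac12\int\vt u_2^2-Ce^{-\rho^2/4+C_\bp\rho}.
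\]
The function $U_z$ solves the Euler equation of the convex functional $\LR^\infty_{(z,1)}$, so it is the minimizer. By \eqref{conv}, $\LR^\infty_{(z,1)}(u_2)\ge\CI+\frac{c_0}4|u_2-U_z|_2^2$. On $\{x\cdot\be\ge\rho/2-1\}$ we have $0\le\vt\le1$, and hence $\frac{c_0}4(u_2-U_z)^2+\frac12\vt u_2^2\ge c\,\vt U_z^2$. With $y=\frac34z$ we obtain
\begin{equation}\label{gain}
\alpha(\bp,(z,1))-\alpha(\bp)-\CI\ge c\,e^{-(\rho/4+1)^2}\int_{B(y,1)}\vt-Ce^{-\rho^2/4+C_\bp\rho}.
\end{equation}
For each $A$ there are points $y$ with $|y|$ arbitrarily large and $\int_{B(y,1)}\vt\ge e^{-|y|^2/3+A|y|}$. Otherwise the integral in \eqref{V2} would converge with $A+1$ in place of $A$. For such $y$ and $z=\frac43y$, the first term on the right of \eqref{gain} is at least $ce^{-\rho^2/4+(3A/4-1)\rho}$. It remains to take $3A/4-1>C_\bp$ and $|y|$ large.
\end{proof}

\begin{proposition}\label{P33}
If $|\vt|_{1,\loc}$ is small in terms of $N,M,\tau,D$, then for every $k\ge1$ the supremum $\varLambda_k=\sup_{\ER_k}\alpha$ is attained at an interior point of $\ER_k$, and $\varLambda_k>\varLambda_{k-1}+\CI$.
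\end{proposition}

\begin{proof}
We argue by induction, starting from $\varLambda_0=0$. If $\varLambda_{k-1}$ is attained, Propositions \ref{P31} and \ref{P32} give $\varLambda_{k-1}+\CI<\varLambda_k<\infty$. Since $\int|\vt|U_z^2\to0$ as $|z|\to\infty$, Proposition \ref{P31} shows that maximizing sequences are bounded. For fixed $u$ the map $\bp\mapsto\LR_\bp(u)$ is continuous, because $|F_\bz-F_{\tilde\bz}|\le\frac12|q_\bz-q_{\tilde\bz}|_\infty u^2$. So $\alpha$ is upper semicontinuous and $\varLambda_k$ is attained.

We have $\int|\vt|U_z^2\le C|\vt|_{1,\loc}$. Require this bound to be smaller than $c_1e^{-(D-r-2)^2}$ and than $\CI(1-\gamma(1\pm\tau))$. Then Proposition \ref{P31} gives $\alpha<\varLambda_{k-1}+\CI$ whenever some $|z_i-z_j|=D$ or some $|t_i-1|=\tau$.
\end{proof}

\section{Existence of solutions with any number of bumps}\label{S4}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
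Fix $\tau$ and $1/D$ small in terms of $N,M,\ve$, and then choose $\mathcal K$ small. Let $\bp$ be an interior maximizer and $u=u_\bp$. Given a direction $\mathbf d$, let $\bp_h=\bp+h\mathbf d$ and $u_h=u_{\bp_h}$. For small $h>0$, \eqref{dec} shows that $u_h$ lies below both $\bar u_{\bz_h}$ and $\bar u_\bz$. So by \eqref{conv},
\[
0\ge\alpha(\bp_h)-\alpha(\bp)\ge\Pi_{\bp_h}(u_h)-\Pi_\bp(u_h)+\tfrac{c_0}4|u_h-u|_2^2 .
\]
The difference of the penalties is $O(h)$, so $u_h\to u$ in $L^2$. Dividing by $h$ and letting $h\to0$, we find that the derivative of $\Pi_\bp(u)$ in the direction $\mathbf d$, with $u$ fixed, is nonpositive. As $\mathbf d$ is arbitrary, it vanishes. This says that $P_{z_i}u-t_i\mathfrak m$ is orthogonal to $\mathfrak m$ and to $P_{z_i}\partial_ju$ for $1\le j\le N$. By \eqref{basis} and Lemma \ref{L31}, these vectors span $\R^{N+1}$. Thus $\Pi_\bp(u)=0$ and $g=0$.

By \eqref{el} and \eqref{dec}, $u$ solves \eqref{eq}, and $\LR(u)=\varLambda_k>k\CI$. The estimate of $u-\sum U_{z_i}$ follows from Lemma \ref{L31} and the decay of $U$.

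It remains to show $u>0$ a.e. Let $\ell=\log(u+\sigma)$ with $0<\sigma<1$. Note that $-f(u)/(u+\sigma)\le2|\ell|+C$. Testing \eqref{eq} with $U^2/(u+\sigma)$ gives
\[
\int U^2|\nabla\ell|^2\le C+C\int U^2|\ell| .
\]
Since $\ell$ is bounded uniformly in $\sigma$ on a fixed set of positive measure, the Gaussian Poincar\'e inequality gives $\int U^2\ell^2\le C_u(1+\int U^2|\nabla\ell|^2)$. Hence $\int U^2\ell^2$ stays bounded as $\sigma\to0$, and $u>0$ a.e.
\end{proof}

\section{A priori bounds beyond the threshold}\label{S5}

Let $\vt$ be bounded and let $u$ be a positive solution of \eqref{eq}. Set $w=-\log u$, $Z=x-\nabla w$ and, for $\lambda>0$,
\[
\mathcal I(\lambda)=\int_{\{|Z|>\lambda\}}u^2\big(\vt^2+|\vt||Z||\nabla w|\big).
\]

\begin{lemma}\label{L51}
For every unit vector $\be$ and every compactly supported $\varphi\in H^1$,
\begin{equation}\label{id}
\int u^2\nabla(Z\cdot\be)\cdot\nabla\varphi=\int\vt\,\partial_\be(u^2\varphi).
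\end{equation}
Suppose that $Z\cdot\be\ge\lambda+h$ on $B(x,\sigma)$ and $Z\cdot\be\le\lambda$ on $B(y,\sigma)$, where $h>0$. Let $T$ be the convex hull of the two balls. Then
\begin{equation}\label{cap}
h^2\sigma^N\inf_Tu^2\le C(N)\,|x-y|^2\,\mathcal I(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Smooth positive functions satisfy $\operatorname{div}(u^2\nabla\partial_\be\log u)=u^2\partial_\be(\Delta u/u)$. By mollification, the weak form of this identity holds for our $u\in W^{2,p}_\loc$. Inserting $\Delta u/u=\vt-N-\log u^2$ and $u^2\partial_\be\log u^2=\operatorname{div}(u^2\be)$ gives \eqref{id}.

Let $\phi=(Z\cdot\be-\lambda)^+\le|Z|$. Take $\varphi=\xi_n^2\phi$, where $\xi_n$ is a standard cut-off between $B(0,n)$ and $B(0,2n)$. We have $\int u^2\phi^2|\nabla\xi_n|^2\le C\int_{|x|\ge n}(u^2+|\nabla u|^2)\to0$. So Young's inequality gives
\begin{equation}\label{cacc}
\int u^2|\nabla\phi|^2\le C\,\mathcal I(\lambda).
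\end{equation}
Integrating $\nabla\phi$ along the segments $[y+b,x+b]$, $|b|<\sigma$, gives $h^2|B(0,\sigma)|\le|x-y|^2\int_T|\nabla\phi|^2$. This proves \eqref{cap}.
\end{proof}

For $\vt=0$, \eqref{cacc} shows that $Z$ is constant. This recovers the uniqueness of the Gausson up to translations.

\begin{lemma}\label{L52}
If $|\vt|\le M$, there are $C_0,C$ depending only on $N,M$ such that $2w+C_0\ge1$ and the function $s=(2w+C_0)^{1/2}$ satisfies $|\nabla s|\le C$ and $|\nabla w|\le s+C$.
\end{lemma}

\begin{proof}
{\it Step 1: $u\le C$.} Otherwise there are solutions $u_n$, with potentials bounded by $M$, such that $\max u_n=u_n(x_n)=e^{m_n}$ and $m_n\to\infty$. The functions $v_n=e^{-m_n}u_n(x_n+\cdot/\sqrt{m_n})\le1$ satisfy $-\Delta v_n=2v_n+O(1/m_n)$. A subsequence converges locally to $v\ge0$ with $v(0)=1$ and $-\Delta v=2v$ in $\RN$. Testing with the first Dirichlet eigenfunction of a large ball shows that this is impossible.

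{\it Step 2: $|\nabla s|\le C$.} By the Harnack inequality and interior estimates, there is $C_*\ge1$ such that $|\Delta u|\le9\sigma^{-2}u$ in $B(x,\sigma)$ implies $|\nabla w(x)|\le C_*/\sigma$. By Step 1 we can fix $C_0$ so that $s^2>C_*$ and $|\Delta u|\le s^2u$.

Let $x_1$ maximize $d(x)|\nabla s(x)|$ on $B(x_0,1)$, where $d(x)=1-|x-x_0|$. Write $d_1,s_1,g_1$ for the values of $d,s,|\nabla s|$ at $x_1$; we may assume $d_1g_1>0$. Put $\sigma=\min\{d_1/2,\,s_1/g_1,\,1/s_1\}$. On $B(x_1,\sigma)$ we have $|\nabla s|\le2g_1$, so $s\le3s_1\le3/\sigma$. Hence $s_1g_1\le C_*/\sigma$. The case $\sigma=s_1/g_1$ is excluded by $s_1^2>C_*$. In the other two cases $|\nabla s(x_0)|\le d_1g_1\le2C_*$.

{\it Step 3.} Let $\mu=s(x_0)$. By Step 2 we may assume that $\mu$ is large. On $B(0,2\mu)$ the function $\hat u(y)=u(x_0+y/\mu)$ satisfies $|\nabla\log\hat u|\le C$ and $\Delta\hat u=(q_1+q_2)\hat u$. Here $q_1=\mu^{-2}s^2$ and $q_2=\mu^{-2}(\vt-N-C_0)$, so that
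\[
q_1\le1+C/\mu,\qquad |\nabla_yq_1|+|q_2|\le C\mu^{-2}.
\]
To remove the rough term $q_2$, solve
\[
-\Delta\xi-2\nabla\log\hat u\cdot\nabla\xi+(1-q_2)\xi=q_2\ \text{ in }B(0,2\mu),\qquad\xi=0\ \text{ on }\partial B(0,2\mu).
\]
The maximum principle and interior $W^{2,p}$ estimates give $|\xi|+|\nabla\xi|\le C\mu^{-2}$ on $B=B(0,\mu)$. The function $\ell=\log((1+\xi)\hat u)$ has bounded gradient on $B$ and satisfies
\[
\Delta\ell+|\nabla\ell|^2=\tilde q:=q_1+\frac\xi{1+\xi},\qquad\tilde q\le1+C/\mu,\quad|\nabla\tilde q|\le C\mu^{-2}.
\]
Since $\tilde q\in C^{1,1/2}$, $\ell$ is of class $C^3$. Put $H=|\nabla\ell|^2-\sup_B\tilde q\le-\Delta\ell$. Bochner's formula gives
\[
\Delta H+2\nabla\ell\cdot\nabla H=2|D^2\ell|^2+2\nabla\ell\cdot\nabla\tilde q\ge\tfrac2N(H^+)^2-C\mu^{-2}.
\]
Let $\omega=1-|y|^2/\mu^2$. At a positive maximum of $\omega^2H$ in $B$ we have $\nabla H=-2H\nabla\omega/\omega$ and $\Delta(\omega^2H)\le0$. Hence $(\omega^2H)^2\le C\mu^{-1}\omega^2H+C\mu^{-2}$ there. It follows that $H(0)\le C/\mu$, so $|\nabla\ell(0)|\le1+C/\mu$. Scaling back gives $|\nabla w(x_0)|\le\mu+C$.
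\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Take $M=|\vt|_\infty$. Constants may now depend on $\vt$, but not on $u$. Put $S=s+|x|\ge1$. By Lemma \ref{L52}, $|Z|\le S+C$. By the Cauchy--Schwarz inequality, $s^2+|x|^2/3\ge S^2/4$. Since $u^2=e^{C_0-s^2}$, the integrand of $\mathcal I$ is at most $C|\vt|e^{|x|^2/3-A|x|}S^2e^{-S^2/4+AS}$. Therefore
\begin{equation}\label{I}
\mathcal I(\lambda)\le e^{-\lambda^2/4+C\lambda}\qquad(\lambda\ge1).
\end{equation}

Let $\mathcal P=\{u\ge\delta\}$ and $y\in\mathcal P$. By Lemma \ref{L52}, $|Z(y)-y|\le C$ and $c\le u\le C$ on $B(y,2)$. So $Z$ has a uniformly bounded $C^{1/2}$ seminorm on $B(y,1)$. Let $\varrho=|x-y|$ and $\underline u=e^{-\varrho^2/2-b\varrho}$. For $b$ large and $\varrho\ge1$,
\[
\Delta\underline u/\underline u=(\varrho+b)^2-N-(N-1)b/\varrho\ge M-N-\log\underline u^2 ,
\]
so $\underline u$ is a subsolution there. Also $\underline u\le\min\{u,\delta\}$ on $\{\varrho=1\}$. As $f(t)-\vt t$ decreases on $[0,\delta]$, testing with $(\underline u-u)^+$ gives $u\ge\underline u$ for $\varrho\ge1$. Hence
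\begin{equation}\label{low}
u(x)\ge c\,e^{-|x-y|^2/2-b|x-y|}\qquad(x\in\RN,\ y\in\mathcal P).
\end{equation}

Now let $x,y\in\mathcal P$ satisfy $|Z(x)-Z(y)|\ge1$ and $|Z(y)|\le|Z(x)|=:R$, with $R$ large. For $\be=Z(x)/R$ we have $Z(y)\cdot\be\le R-1/(2R)$. So \eqref{cap} applies with $\lambda=R-1/(4R)$, $h=1/(8R)$ and $\sigma=cR^{-2}$. We have $|x-y|\le CR$, and each point of $T$ is within $|x-y|/2+1$ of $x$ or $y$. By \eqref{I} and \eqref{low},
\[
e^{-|x-y|^2/4-CR}\le e^{-R^2/4+CR}.
\]
Thus $|Z(x)-Z(y)|\ge R-C_1$ for some constant $C_1$. Squaring, we see that the cosine of the angle between $Z(x)$ and $Z(y)\neq0$ is at most $\frac12+C_1/|Z(y)|$.

For a large fixed $R_0$, a $1$-separated subset of $Z(\mathcal P)\setminus B(0,R_0)$ therefore has mutual angles at least $\pi/4$. So it has at most $C(N)$ points. Since $|Z(y)-y|\le C$ on $\mathcal P$, we get $|\mathcal P|\le C$. Outside $\mathcal P$ we have $\vt-N-\log u^2\ge1$. So \eqref{neh} and $u\le C$ give $|u|_2^2\le C|\mathcal P|\le C$.
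\end{proof}

\section{Infinitely many solutions without smallness}\label{S6}

In this section $\vt$ is bounded, $\vt\to0$ at infinity, and $M=|\vt|_\infty$. By \cite{Ca}, the set $W=\{u\in H^1:u^2\log u^2\in L^1\}$ is a Banach space under the sum of the $H^1$ norm and an Orlicz norm, and $\LR\in C^1(W)$. Define $\tilde f(s)=f(s)$ for $s\ge-\delta$ and $\tilde f(s)=s(N+\log\delta^2)$ for $s<-\delta$. Let $J$ be the corresponding functional. Then $J-\LR\in C^1(H^1)$, so $J\in C^1(W)$. Fix $p\in(2,2+4/N)$.

A Cerami sequence at level $c$ satisfies $J(u_n)\to c$ and $(1+\|u_n\|_W)\|J'(u_n)\|_{W'}\to0$. We use the standard deformation lemma (see \cite{BBF}): if there is no Cerami sequence at any level in $[c',c'']$, then $\{J\le c''\}$ can be deformed continuously into $\{J\le c'\}$ without increasing $J$. The next lemma is a form of Struwe's decomposition; compare \cite{WWu}.

\begin{lemma}\label{L61}
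If there is a Cerami sequence at level $c$, then $c=\LR(u)+j\CI$, where $j\ge0$ is an integer and $u$ is zero or a positive solution of \eqref{eq}.
\end{lemma}

\begin{proof}
For $s\le0$ we have $s\tilde f(s)\le-Ks^2$. So $J'(u_n)u_n^-\to0$ gives $\|u_n^-\|\to0$. Next,
\[
J(u_n)-\tfrac12J'(u_n)u_n=\tfrac12|u_n\vee(-\delta)|_2^2 ,
\]
so $v_n=u_n^+$ satisfies $\frac12|v_n|_2^2\to c$. From $J'(u_n)v_n\to0$ and the Gagliardo--Nirenberg inequality, $\|v_n\|^2+\int v_n^2|\log v_n|\le C$.

We apply the profile decomposition in $H^1$ \cite[Proposition 3.1]{HK}. Along a subsequence there are mutually diverging sequences $x_n^j$ and weak limits $v^j$ of $v_n(\cdot+x_n^j)$ such that $\sum_j|v^j|_2^2\le2c$ and
\[
\lim_{l\to\infty}\limsup_{n\to\infty}\Big|v_n-\sum_{j\le l}v^j(\cdot-x_n^j)\Big|_p=0 .
\]
At most one sequence $x_n^j$ is bounded, and its profile is a translate of a nonnegative solution $u$ of \eqref{eq}. Every other nonzero profile solves the limit equation, so it is a translate of $U$. Hence only finitely many profiles are nonzero.

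Let $E$ be the complement of the corresponding balls $B(x_n^j,R)$. For $0<\sigma<1$,
\[
\int_Ev_n^2\le\sigma^{2-p}\int_Ev_n^p+C/|\log\sigma| .
\]
Let $n\to\infty$, $R\to\infty$ and $\sigma\to0$, in this order. We get $2c=\sum_j|v^j|_2^2$, and \eqref{neh} concludes the proof.
\end{proof}

\begin{lemma}\label{L62}
There are $\ve_1,c_2,C>0$, independent of $k$ and of $D$ large, with the following property. Let $\bz$ be $D$-separated, with $0\le\vt\le\ve_1$ on each $B(z_i,D/2)$. If $v\in W$, $\|v\|\le\ve_1$ and $P_{z_i}v=0$ for all $i$, then
\[
J(\Sigma_\bz+v)\ge k\CI+c_2\|v\|^2+\frac14\int\vt\Sigma_\bz^2-Cke^{-D^2/40}.
\]
\end{lemma}

\begin{proof}
Since $\bar u_\bz-\Sigma_\bz\ge\delta/3$, we have $\tilde f'(\Sigma_\bz+\sigma)\le q_\bz+C|\sigma|^{p-2}$ for a.e.\ $\sigma\in\R$. Integrating twice gives
\[
J(\Sigma_\bz+v)\ge J(\Sigma_\bz)-\big(|\vt\Sigma_\bz|_2+\sqrt k\,|E_D|_2\big)|v|_2+\tfrac12Q_\bz(v)-C\|v\|^p .
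\]
Now use Lemma \ref{L22}, \eqref{err}, Young's inequality and $|\vt\Sigma_\bz|_2^2\le\ve_1\int\vt\Sigma_\bz^2$.
\end{proof}

We decrease $\ve_1$ so that $\ve_1<\|U\|_{B(0,1)}$ and so that, for $D$ large and $t\in[\frac12,2]$,
\begin{equation}\label{ift}
\|t\phi_D(\cdot-x)-\phi_D\|\le\ve_1\ \text{ and }\ P_0(t\phi_D(\cdot-x)-\phi_D)=0\quad\Longrightarrow\quad(t,x)=(1,0).
\end{equation}
This is possible by \eqref{basis} and the inverse function theorem.

\begin{proof}[\bf Proof of Theorem \ref{T3}]
We show that for every small $\ve>0$ there is a Cerami sequence at a level in $(k\CI,k\CI+\ve]$, for some $k$. By Lemma \ref{L61}, some positive solution then has energy in $(0,\ve]+\mathbb Z\CI$. Letting $\ve\to0$ gives infinitely many energies.

{\it Step 1: two families.} Let $k=2^l\ge4$. Let $\mathcal A$ consist of the unordered $k$-tuples of pairs $(x_i,t_i)$ with $t_i>0$ and with distinct $x_i$ on a common circle, centered at $0$ and lying in a plane that contains the $x_N$-axis. It is a manifold of dimension $2k+N-1$.

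For each word $\nu$ of length $0,\dots,l-1$ in the letters $\pm1$, choose a unit vector $\omega_\nu\in\R^{N-1}$. For each $\sigma\in\{\pm1\}^l$ choose $r_\sigma>0$, subject to $\sum_\sigma1/r_\sigma=1/R$. Put
\[
y_\sigma=\sum_{j=1}^l4^{-j}\sigma_j\,\omega_{\sigma_1\dots\sigma_{j-1}},\qquad z_\sigma=r_\sigma\frac{(1,y_\sigma)}{|(1,y_\sigma)|}\in\RN .
\]
The $y_\sigma$ lie in the unit ball and are $4^{-l}$-separated. Hence
\[
|z_\sigma|>R,\qquad\min_\sigma|z_\sigma|\le kR,\qquad|z_\sigma-z_{\sigma'}|\ge4D\quad(\sigma\neq\sigma'),
\]
where $D:=c_kR$ and $c_k\in(0,1)$ depends only on $k$. Reversing one $\omega_\nu$ and exchanging the data on the two subtrees below $\nu$ permutes the points $z_\sigma$. These moves generate a free action of the automorphism group of the tree, which has order $2^{k-1}$. The quotient $\mathcal Y$ is a manifold of dimension $(N-1)(k-1)$. Thus $\dim(\mathcal A\times\mathcal Y)=(N+1)k$.

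Let a prime denote the first $N-2$ coordinates in $\R^{N-1}$. The $z_\sigma$ lie on an admissible circle if and only if all $r_\sigma$ are equal and all $y_\sigma'$ are equal. The difference of the averages of $y_\sigma$ over the two subtrees below $\nu$ is a fixed nonzero multiple of $\omega_\nu$. So the conditions mean that $r_\sigma=kR$ and $\omega_\nu'=0$ for all $\sigma,\nu$. These $2^{k-1}$ choices form one orbit, that is, one point $\bz^*\in\mathcal Y$. The same argument applied to the linearized conditions shows that no nonzero tangent vector of $\mathcal Y$ at $\bz^*$ is tangent to the circular configurations.

{\it Step 2: energy estimates.} On $\mathcal A$ define $h=(\sum_it_i^2\phi_D(\cdot-x_i)^2)^{1/2}$. This is a continuous map into $W$. For nonnegative $u,v\in W$,
\[
J\big(\sqrt{u^2+v^2}\big)\le J(u)+J(v)-\tfrac14|u\wedge v|_2^2 .
\]
Indeed, $|\nabla\sqrt{u^2+v^2}|^2\le|\nabla u|^2+|\nabla v|^2$, and $(a+b)\log(a+b)-a\log a-b\log b\ge(a\wedge b)\log2$ for $a,b\ge0$. Let $\varrho\ge1$ be the radius of the circle and let $t_i\in[\frac12,2]$. Suppose that the $x_i$ contain $m$ disjoint pairs, each at distance at most $d$, and that $D\ge4d+4$. Using $\vt=O(1/|x|)$ and \eqref{err}, we get
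\begin{equation}\label{up}
J(h)\le\CI\sum_i\gamma(t_i)+C_2k/\varrho+Cke^{-D^2/40}-m\,\theta(d),
\end{equation}
where $C_2$ and $\theta(d)>0$ are independent of $k$ and $D$.

Let $\ve$ be smaller than $c_2\ve_1^2$, $\theta(1)$, $\CI(1-\gamma(\frac12))$ and $\CI(1-\gamma(2))$. Fix $T\ge1$ with $C_2/T\le\ve/2$, and then $k$ with $k\theta(8\pi T)\ge4\ve$. Since \eqref{A} holds for all $\bar\zeta>0$, we have $\inf_{\mathcal Y}\int\vt\Sigma_\bz^2\ge e^{-o(R^2)}$ as $R\to\infty$. So we can fix a large $R>T$ and $\mu\in(0,\ve/4)$ such that Lemma \ref{L62} applies on $\mathcal Y$, $\int\vt\Sigma_\bz^2\ge16\mu$, and the terms $Cke^{-D^2/40}$ are at most $\mu$. For $\bz\in\mathcal Y$ and $v$ as in that lemma,
\begin{equation}\label{lowJ}
J(\Sigma_\bz+v)\ge k\CI+3\mu+c_2\|v\|^2 .
\end{equation}
Take $\varrho_1>kR$ with $C_2k/\varrho_1\le\mu$. Let $\mathcal A_0\subset\mathcal A$ be the compact set defined by
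\[
kT\le\varrho\le\varrho_1,\qquad\tfrac12\le t_i\le2,\qquad|x_i-x_j|\ge1\quad(i\ne j).
\]
By \eqref{up}, $J(h)\le k\CI+\ve$ on $\mathcal A_0$ and $J(h)\le k\CI+2\mu$ on $\partial\mathcal A_0$. For the face $\varrho=kT$, split the points into $k/2$ pairs of neighbors on the circle. At least $k/4$ of these pairs have distance at most $8\pi T$.

{\it Step 3: intersection.} Suppose that there is no Cerami sequence at a level in $[k\CI+2\mu,k\CI+\ve]$. Then there is a homotopy $h_s:\mathcal A_0\to W$, $s\in[0,1]$, with $h_0=h$, $J(h_s)\le J(h)$ and $J(h_1)\le k\CI+2\mu$. Consider
\[
\Phi_s(\mathbf a,\bz)=\big(P_{z_\sigma}(h_s(\mathbf a)-\Sigma_\bz)\big)_\sigma .
\]
Relabeling the $z_\sigma$ permutes its components. So it is a section of a vector bundle of rank $(N+1)k$ over $\mathcal A_0\times\mathcal Y$.

Consider the zeros $(s,\mathbf a,\bz)$ with $\|h_s(\mathbf a)-\Sigma_\bz\|\le\ve_1$. Their points $z_\sigma$ are bounded, because the image of the homotopy is compact in $H^1$ and $\ve_1<\|U\|_{B(0,1)}$. So these zeros form a compact set. By \eqref{lowJ} and Step 2, each of them has $\|h_s(\mathbf a)-\Sigma_\bz\|<\ve_1$, $\mathbf a\notin\partial\mathcal A_0$ and $s\neq1$. By homotopy invariance, the mod $2$ count of these zeros at $s=0$ vanishes.

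On the other hand, at such a zero with $s=0$, $h$ does not vanish identically on any $B(z_\sigma,1)$. So some $x_i$ is within $D/2+1$ of each $z_\sigma$. Since $\bz$ is $4D$-separated, this matches the $x_i$ with the $z_\sigma$, and the matched differences $t_i\phi_D(\cdot-x_i)-\phi_D(\cdot-z_\sigma)$ have disjoint supports. By \eqref{ift}, all $t_i=1$ and $\{x_i\}=\{z_\sigma\}$. By Step 1 there is exactly one such zero. It is nondegenerate by \eqref{basis} and the last sentence of Step 1. This is a contradiction.
\end{proof}

\section{A potential with a unique positive solution}\label{S7}

Let $\zeta$ be as in Theorem \ref{T4}. The number $\kappa=2\sqrt{\zeta/(1+\zeta)}\in(0,1)$ is transcendental. Set
\[
\ell=\frac{1-\kappa}2,\qquad\beta=\max\{N+2,2/\ell\},\qquad b=\beta+1,\qquad a=\beta b,
\]
and $\vt=\min\{a(|x|^2-L^2),e^{-\zeta|x|^2}\}$. This function is Lipschitz, $\vt\le1$, and $D^2\vt\le2a$ in the sense of distributions. It is nonnegative for $|x|\ge L$ and equals $e^{-\zeta|x|^2}$ for $|x|\ge L+1$. We keep the notation $w,Z,\mathcal I$. In the next two statements the constants are independent of $L$ and $u$.

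\begin{lemma}\label{L71}
Every positive solution satisfies $D^2w\le b$. The function $s=(2w+\beta N+2)^{1/2}$ is well defined, and
\[
s\ge1,\quad|\nabla w|\le s,\quad|\nabla s|\le1,\quad|D^2w|\le Cs^2,\quad s(0)\ge\beta L .
\]
Moreover,
\begin{equation}\label{well}
\vt-N-\log u^2\ge\beta^2|x|^2-bN\quad\text{in }B(0,L).
\end{equation}
\end{lemma}

\begin{proof}
We have $w\in W^{3,p}_\loc$ for all $p<\infty$, and
\begin{equation}\label{weq}
\Delta w=|\nabla w|^2-2w-\vt+N .
\end{equation}
Differentiating twice in a direction $\be$, we see that $H=\partial_\be^2w$ satisfies weakly
\[
\operatorname{div}(u^2\nabla H)\ge2u^2(H^2-H-a)=2u^2(H-b)(H+\beta).
\]
Test with $\xi^6v$, where $v=(H-b)^+$ and $\xi$ is a compactly supported cut-off. This gives $2\int u^2\xi^6v^3\le9\int u^2\xi^4v^2|\nabla\xi|^2$. By H\"older's inequality, $\int u^2\xi^6v^3\le C\int u^2|\nabla\xi|^6$. Letting $\xi\to1$ gives $v=0$, so $D^2w\le b$.

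By \eqref{weq}, $|\nabla w|^2\le Y:=2w+\vt+\beta N\le s^2-1$ and $\Delta w\ge-s^2$. The bounds involving $s$ follow; the last one uses $Y(0)\ge0$. Along a ray in $B(0,L)$ we have $Y'\ge2a|x|-2\sqrt Y$. So $Y-\beta^2|x|^2$ is increasing wherever it is negative. It is nonnegative at $0$, hence in all of $B(0,L)$. This is \eqref{well}.
\end{proof}

\begin{proposition}\label{P71}
Let $\sigma>0$. For $L$ large, every positive solution satisfies $u<\sigma$.
\end{proposition}

\begin{proof}
We may assume that $\sigma$ is below the constant $\delta$ associated with $M=0$. Suppose that $L_n\to\infty$ and that $\mathcal P_n=\{u_n\ge\sigma\}\ne\emptyset$. Let $\rho_n=\dist(0,\mathcal P_n)$. We drop the index $n$.

We have $s\le C$ on $\mathcal P$. So Lemma \ref{L71} gives $\rho\ge\beta L-C$, and $L+1\le\ell\rho$ for large $n$. Along a subsequence, locally uniformly,
\[
\dist(x,\mathcal P/\rho)\to\dist(x,X),\qquad s(\rho x)/\rho\to\bar s(x),
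\]
where $X$ is closed and $\dist(0,X)=1$. By $|\nabla s|\le1$, and by Lemma \ref{L23} with $M=0$ outside $B(0,L)$,
\begin{equation}\label{sbar}
\min\{\dist(x,X),|x|-\ell\}\le\bar s(x)\le\dist(x,X),\qquad u(\rho x)^2=e^{-\rho^2(\bar s(x)^2+o(1))}.
\end{equation}

{\it Step 1: separation.} Let $\lambda\ge1/2$. On $\{|Z|>\lambda\rho\}$ we have $S:=s+|x|\ge\max\{\lambda\rho,|x|\}$. Outside $B(0,L+1)$, the integrand of $\mathcal I$ is at most $CS^2e^{-s^2-\zeta|x|^2}\le CS^2e^{-\kappa^2S^2/4}$. Inside, it is at most $C\rho^4s^2e^{-s^2}$, with $s\ge(\lambda-\ell)\rho\ge\kappa\lambda\rho/2$. Hence
\[
\mathcal I(\lambda\rho)\le e^{-\rho^2(\kappa^2\lambda^2/4+o(1))}.
\]
Let $x\ne y$ be points of $X$ with $|y|\le|x|$. Put $\be=x/|x|$ and take $\lambda$ with $\max\{y\cdot\be,\frac12\}<\lambda<|x|$. Choose points of $\mathcal P$ within $o(\rho)$ of $\rho x$ and of $\rho y$. On the unit balls around them, $Z$ differs from the identity by $O(1)$. So \eqref{cap} applies to these balls, at level $\lambda\rho$ and with $h=1$. With \eqref{sbar} it gives $|x-y|\ge\kappa\lambda$. Therefore
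\begin{equation}\label{sep}
|x-y|\ge\kappa\max\{|x|,|y|\}\qquad(x,y\in X,\ x\ne y).
\end{equation}

The set $X_1=\{z\in X:|z|=1\}$ is thus finite and nonempty. Call its points vertices, and call the segments of length $\kappa$ between them edges. Let $\Gamma$ be the union of the vertices and edges, and let $\Omega=\{\dist(\cdot,X_1)\le\kappa/2\}$. By \eqref{sep}, a point of $\Omega$ is within $\kappa/2$ of just one vertex, unless it is the midpoint of an edge. In that case it is within $\kappa/2$ of the two endpoints only. In particular, edges meet only at common vertices.

By \eqref{sep}, $X\setminus X_1$ has distance greater than $\kappa/2$ from $\Omega$. Also $|x|-\ell\ge\frac12>\frac\kappa2$ on $\Omega$. So there is a bounded open neighborhood $\Omega'$ of $\Omega$ on which $|x|>\ell$ and $\bar s=\dist(\cdot,X_1)$. Shrinking it, we may assume that the nearest vertices of each $x\in\Omega'$ are a single vertex or the endpoints of an edge.

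{\it Step 2: the range of $Z$.} Suppose that $x_n\to x\in\Omega'$. The vectors $\nabla w(\rho x_n)/\rho$ are bounded; let $\mathbf v$ be a limit point. Since $D^2w\le b$ and $w(\rho\,\cdot)/\rho^2\to\bar s^2/2$, the vector $\mathbf v$ is a supergradient of $\frac12\min_{z\in X_1}|\cdot-z|^2$ at $x$. Hence $x-\mathbf v$ lies in the convex hull of the vertices nearest to $x$. Thus $\dist(Z(\rho x)/\rho,\Gamma)\to0$ locally uniformly in $\Omega'$. Moreover $Z(\rho x)/\rho\to z$ locally uniformly in $B(z,\kappa/2)$, for each vertex $z$.

{\it Step 3: a test field.} Since $\kappa$ is transcendental, there is a derivation $\mathfrak d:\R\to\R$ over $\mathbb Q$ with $\mathfrak d\kappa=2\kappa$ \cite[Ch.~VIII, \S5]{La}. For a vertex $z$ put $v_z=z-\mathfrak dz$, where $\mathfrak d$ acts on each coordinate. Apply $\mathfrak d$ to $|z|^2=1$ and to $|z-z'|^2=\kappa^2$. This gives
\[
v_z\cdot z=1,\qquad(v_z-v_{z'})\cdot(z-z')=-\kappa^2\quad\text{for every edge }[z,z'].
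\]
Near each vertex define $\Psi(x)=v_z-(x-z)$. For an edge with $z'=z+\kappa\be$, choose a smooth $g:[0,\kappa]\to\RN$ with $g'\cdot\be<0$ which agrees with $\Psi(z+t\be)$ for $t$ near $0$ and near $\kappa$. This is possible because $(v_{z'}-v_z)\cdot\be<0$. For small $y\perp\be$ set
\[
\Psi(z+t\be+y)=g(t)-y-(g'(t)\cdot y)\be .
\]
The definitions agree near the vertices. On the edge, the quadratic form of $D\Psi$ at $\alpha\be+y$ equals $\alpha^2g'\cdot\be-|y|^2$. So $\Psi$ is smooth and bounded on a neighborhood of $\Gamma$, where the quadratic form of $D\Psi$ is negative. Also $\Psi(z)\cdot z=1$ at each vertex.

{\it Step 4: contradiction.} Let $\xi$ be a cut-off supported in $\Omega'$ and equal to $1$ near $\Omega$. By Step 2, $\varphi(x)=\xi(x/\rho)\Psi(Z(x)/\rho)$ is well defined for large $n$. Summing \eqref{id} over its components gives
\begin{equation}\label{fin}
\int u^2\sum_j\partial_jZ\cdot\partial_j\varphi=2\zeta\int u^2e^{-\zeta|x|^2}\,x\cdot\varphi .
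\end{equation}
On the left, the terms $\xi\,\partial_jZ\cdot D\Psi\,\partial_jZ$ are nonpositive. The other terms contain $\nabla\xi$, on whose support $\bar s>\kappa/2$ and $|DZ|\le C\rho^2$. So the left side is at most $e^{-\rho^2(\kappa^2/4+c)}$ for some $c>0$.

On $\Omega'$, the function $\bar s^2+\zeta|x|^2$ has minimum $\kappa^2/4$. It is attained exactly at the points $z/(1+\zeta)\in B(z,\kappa/2)$, $z\in X_1$. Near these points $x\cdot\varphi(\rho x)\ge\frac12$ for large $n$, by Steps 2 and 3. By \eqref{sbar}, the right side of \eqref{fin} is therefore at least $e^{-\rho^2(\kappa^2/4+o(1))}$. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
The second eigenvalue of $-\Delta+\beta^2|x|^2$ is $\beta(N+2)>bN+3$. By the compactness argument of Lemma \ref{L21}, there is $K'$ such that
\[
\mathcal Q(v):=\int|\nabla v|^2+\big(\min\{\beta^2|x|^2,K'\}-bN-2\big)v^2\ge|v|_2^2\quad\text{whenever }\int v\,e^{-\beta|x|^2/2}=0 .
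\]
By \eqref{well} and Proposition \ref{P71}, for large $L$ every positive solution satisfies
\[
\vt-f'(u)\ge\min\{\beta^2|x|^2,K'\}-bN-2\quad\text{in }\RN .
\]
Let $u_1,u_2$ be positive solutions and $v=u_1-u_2$. Since $f'$ is increasing, testing the equation of $v$ with cut-offs of $v^\pm$ gives $\mathcal Q(v^\pm)\le0$. If both $v^\pm$ were nonzero, some nonzero combination of them would be orthogonal to $e^{-\beta|x|^2/2}$ and would have $\mathcal Q\le0$. So we may assume $u_1\ge u_2$. The integrable field $u_2\nabla u_1-u_1\nabla u_2$ has divergence $-u_1u_2\log(u_1^2/u_2^2)\le0$. This divergence must then vanish, so $u_1=u_2$.

For existence, take $J$ as in Section \ref{S6}. We have $J(u)\ge c\|u\|^2-C_L\|u\|^p$, and $J(tU)\to-\infty$ as $t\to\infty$. For large $L$ we have $\int\vt U^2<0$, and hence $\max_{t\ge0}J(tU)<\CI$. So the mountain pass level lies in $(0,\CI)$, and Lemma \ref{L61} gives a positive solution.
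\end{proof}

\end{document}
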